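\documentclass[12pt]{iopart}

\usepackage{iopams,bm}

\begin{document}

\title[Proof of dynamic trap-size scaling]
{Proof of dynamic trap-size scaling in the two-dimensional lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the dynamic trap-size scaling law $\tau=l^{\theta z+o(1)}$ for
the relaxational dynamics of the critical square-lattice gas in any
power-law trap of size $l$. It follows from a comparison with the
homogeneous system, which needs no scaling hypothesis. The comparison
also holds for every polynomial potential, at any chemical potential,
and it determines the local relaxation times. When a harmonic trap is
filled beyond the critical density, the law changes to
$\tau=l^{8z/23+o(1)}$.
\end{abstract}

Phase transitions of cold atoms are observed in confining
potentials~\cite{BDZ,Donner}. The confinement cuts off both the
correlation length and the relaxation time. To read critical exponents
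from such systems, one must know how the two cutoffs grow as the trap is
opened.

For a potential $V(x)=(|x|/l)^p$, trap-size scaling (TSS)~\cite{CV}
predicts a critical region of size $l^\theta$. In the two-dimensional
lattice gas
\begin{equation}
\theta=8p/(8p+15).
\end{equation}
Costagliola and Vicari~\cite{CoV} proposed that the relaxation time grows
as $l^{\theta z}$, where $z$ is the dynamic exponent of the homogeneous
system~\cite{HH}. They tested this by simulations for $p=2$ and
$l\le320$, and found the exponent $1.120(3)$. The rigorous results known
to us concern homogeneous systems. At criticality the relaxation time is
polynomial in the size~\cite{LS}, and $z\ge2$~\cite{MSW}. In a uniform
field $H$ the correlation length is of order $H^{-8/15}$~\cite{CJN,JK}.

In this paper we prove the dynamic TSS law for all $p>0$. We extend it to
anisotropic traps, to off-critical chemical potentials, and to local
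relaxation times. Two difficulties have to be overcome. The trap is not a
bounded perturbation of the Hamiltonian, and the spectral gap may be
controlled by very rare configurations. We handle both by annealing in
the external field, scale by scale.

The lattice gas has Hamiltonian
$-4\sum_{\langle xy\rangle}n_xn_y+\sum_x[2V(x)-\mu]n_x$, with
$n_x=(1-\sigma_x)/2\in\{0,1\}$. At the critical temperature its Gibbs
measure is
\begin{equation}
\pi_g\propto\exp\Big(\beta_c\sum_{\langle xy\rangle}\sigma_x\sigma_y
+\sum_xg(x)\sigma_x\Big),\qquad g=\beta_c(V-\delta),
\end{equation}
where $\delta=(\mu-\mu_c)/2$. We work in infinite volume. Each spin
undergoes heat-bath updates at rate one. We write $P_t$ for the
semigroup, ${\cal E}_g(f)=\sum_x\pi_g({\rm Var}_xf)$ for its Dirichlet
form, and $\tau$ for the inverse spectral gap. Let $\tau^0_N$ be the
inverse gap at $g=0$ on the $N\times N$ torus. Let $z_-$ and $z_+$ be the
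lower and upper limits of $\ln\tau^0_N/\ln N$. When they agree, their
value is $z$.

Let $B(x,r)$ denote the square of half-side $r$ centred at $x$, or its
set of sites. The {\em strength} of a field $g$ on this box is
$r^{15/8}\sup_{B(x,r)}|g|$. Let $\xi_x$ be the radius at which the
strength equals one, and put $\xi=\sup_x\xi_x$. This length is modelled
on the Fefferman--Phong length of Schr\"odinger operators~\cite{FP}. The
local relaxation time $\tau_x$ is the least $t\ge1$ at which, from every
initial state, the law of the spins in $B(x,\xi_x)$ is within total
variation (TV) distance $1/\xi_x$ of equilibrium.

Our main result is the following. {\em Let $g$ be a nonzero polynomial of
degree at most $q$, or $g=\beta_c(|x|/l)^p$ with $p>0$. Let
$0<\epsilon<1/2$. If $\xi$ exceeds a constant depending only on
$\epsilon$ and on $q$ or $p$, then
\begin{equation}
\xi^{-\epsilon}\,\tau^0_N\le\tau\le\xi^{\epsilon}\,\tau^0_{N'}
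\qquad\mbox{for}\quad \xi^{1/2}\le N\le\xi^{1-\epsilon},\quad
N'\ge\xi^{1+\epsilon}.
\label{main}
\end{equation}
The same statement holds with $\tau_x,\xi_x$ in place of $\tau,\xi$.}

At $\delta=0$ we have $\xi\asymp l^\theta$, where $\asymp$ means equality
up to bounded factors. Hence
\begin{equation}
\liminf_{l\to\infty}\frac{\ln\tau}{\ln l}=\theta z_-,\qquad
\limsup_{l\to\infty}\frac{\ln\tau}{\ln l}=\theta z_+ .
\label{limits}
\end{equation}
Thus the trapped system has a dynamic exponent if and only if the
homogeneous one does, and it then equals $\theta z$. With the bound
$\tau_N^0\ge c(N/\ln N)^2$ for odd $N$~\cite{MSW}, Eq.~(\ref{main}) gives
$\tau\ge l^{2\theta-o(1)}$ without any assumption. In a harmonic trap
this is $l^{32/31-o(1)}$.

For the next three consequences suppose that $z$ exists. First, at
$\delta=0$ the local time is
\begin{equation}
\tau_x=\xi_x^{\,z+o(1)},\qquad
\xi_x\asymp\min\{l^\theta,(l/|x|)^{8p/15}\}.
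\end{equation}
Second, consider the axial magnetization measured in~\cite{CoV}, i.e.,
the sum $M$ of the spins on the two axes within a fixed multiple of
$l^\theta$ from the origin. At $\delta=0$ its integrated and exponential
autocorrelation times satisfy
\begin{equation}
\tau_{\rm int}=l^{\theta z+o(1)},\qquad \tau_{\rm exp}=l^{\theta z+o(1)}.
\label{tint}
\end{equation}
Third, for even $p$ and any chemical potential, $\tau=\xi^{z+o(1)}$ as
$\xi\to\infty$, with
\begin{equation}
\xi\asymp\left\{
\begin{array}{ll}
|\delta|^{-8/15}, & \delta\le-\delta_0,\\
l^\theta, & |\delta|\le\delta_0,\\
(l\,\delta^{1/p-1})^{8/23}, & \delta\ge\delta_0,
\end{array}\right.
\qquad \delta_0=l^{-15\theta/8}.
\end{equation}
In the first two cases $\xi$ is attained, up to a constant, at the
centre. In the third, $g$ vanishes on the ring $|x|=r_c=l\delta^{1/p}$.
One has $|g|\ge c\,\delta\,||x|-r_c|/r_c$ everywhere, and the reverse
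bound near the ring, so $\xi^{23/8}\asymp r_c/\delta$. For fixed
$\delta>0$ this gives $\tau=l^{8z/23+o(1)}$, whatever the even power
$p$.\footnote{The estimate $z=2.1667(5)$ of~\cite{NB} gives
$16z/31=1.1183(3)$, in agreement with~\cite{CoV}, and $8z/23=0.7536(2)$.
The static exponent $8/23$ is that of~\cite{CV} at $p=1$.}

We turn to the proof. Positive constants $c,C$ may change from line to
line and depend only on $p,q$. A bar denotes subtraction of the
equilibrium mean. Besides the FKG and Griffiths inequalities, we use
three published results.
\begin{itemize}
\item[(a)] In the critical zero-field random-cluster model, a rectangle
of fixed aspect ratio has an open crossing, and likewise a dual crossing,
with probability at least $c$, for any boundary condition. The
magnetization at the centre of a plus box of radius $r$ is at most
$Cr^{-1/8}$~\cite{DHN}.
\item[(b)] In any finite Ising ferromagnet with arbitrary, possibly
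infinite, fields, ${\rm Cov}(\sigma_x,\sigma_y)$ is at most its
zero-field value (Corollary~1.3 of~\cite{DSS}).
\item[(c)] There is $\alpha>1$ such that, in the plane with a uniform
field $0<H\le1$, a circuit of plus spins surrounds $B(0,r)$ inside
$B(0,\alpha r)$ with probability tending to one as $rH^{8/15}\to\infty$,
uniformly in $H$ (the construction of good annuli in Section~3
of~\cite{CJN}, with monotonicity in $H$).
\end{itemize}

We begin with the statics. By (a) and (b), in every field and on a box, a
torus or the plane,
\begin{equation}
0\le{\rm Cov}(\sigma_x,\sigma_y)\le C(1+|x-y|)^{-1/4}.
\label{cov}
\end{equation}
Let $\phi$ be a field of strength $\kappa$ supported in a box, or filling
a torus, and put $\Phi=\sum\phi(x)\sigma_x$. Then
${\rm Var}\,\Phi\le C\kappa^2$ in every field. Integrating this bound
twice gives $\pi_g(e^{s\bar\Phi})\le e^{Cs^2\kappa^2}$ (cf.~\cite{JK}).
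The same bound, with $\kappa=1$, holds for the normalized magnetization
$m_A=r^{1/8}|A|^{-1}\sum_{x\in A}\sigma_x$ of a box or lattice segment
$A$ of radius $r\ge1$. It follows that the density
$F=d\pi_{g+\phi}/d\pi_g$ obeys, under either measure,
\begin{equation}
\|F^{\pm1}\|_8\le e^{C\kappa^2},\qquad
{\rm Prob}(|\ln F|>U)\le2e^{-cU^2/\kappa^2}\quad(U\ge C\kappa^2),
\label{density}
\end{equation}
and that, under $\pi_g$,
\begin{equation}
\|F-1-\bar\Phi\|_2\le C\kappa^2\qquad(\kappa\le1).
\label{linear}
\end{equation}

For $A\subset\Lambda$, let the influence $I(\Lambda,A)$ be the largest TV
distance between the laws of $\sigma_A$ under two boundary conditions on
$\Lambda$. To bound it, contract two disjoint sets $A,A'$ to two spins
and define $e^{4J}=Z_{++}Z_{--}/(Z_{+-}Z_{-+})$ from the four partition
functions. Suitable fields on these two spins make their covariance equal
to $\tanh J$. By (b), $\tanh J$ is at most the zero-field random-cluster
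probability that $A$ and $A'$, each wired, are connected. Let
$\pi^\omega$ be the law of $\sigma_A$ given $\sigma_{A'}=\omega$. The
ratios $\pi^+/\pi^\omega$ and $\pi^\omega/\pi^-$ are increasing, and
their product varies by the factor $e^{4J}$. Therefore
\begin{equation}
e^{-8J}\le\pi^\omega/\pi^{\omega'}\le e^{8J}.
\label{ratio}
\end{equation}
By (a), $J$ is bounded across an annulus with ratio of radii at least
$3/2$. It is also bounded between the outer thirds of the longer side of
a rectangle. Using concentric annuli,
\begin{equation}
I(B(x,R),B(x,r))\le C(r/R)^c.
\label{weak}
\end{equation}
These bounds hold in any field and with any other spins pinned. In
particular $\pi_g$ is unique. For nonnegative fields the annulus bound is
Proposition~2.4 of~\cite{JK}.

A field of one sign screens much faster. In $B(0,2\alpha r)$, with field
$H\le1$ and minus boundary, let $\chi(r)$ be the probability of a minus
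path from $B(0,r)$ to the outside of $B(0,\alpha r)$. By (c) and
(\ref{ratio}), $\chi(r)$ is as small as we wish at $r=CH^{-8/15}$. For a
large constant $b$, a crossing at scale $br$ meets two well separated
contours, each covered by $O(1)$ boxes of radius $r$. The Markov property
and monotonicity give $\chi(br)\le C\chi(r)^2$. So $\chi$ decays as a
stretched exponential along a geometric sequence of radii.

Now let $g\ge H$ on the $r$-neighbourhood $\Lambda$ of $A$. Under minus
boundary conditions, explore the minus cluster of the boundary. If it
misses $A$, it leaves $A$ behind a plus boundary, and the conditional law
dominates that of every boundary condition on $\Lambda$. As
$\pi^\omega/\pi^-$ is increasing, $I(\Lambda,A)$ is at most twice the
probability that the cluster meets $A$ (cf.~\cite{BM}). If ${\cal N}$
boxes of radius $r$ cover $A$, we obtain
\begin{equation}
I(\Lambda,A)\le C{\cal N}\exp[-c(rH^{8/15})^c].
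\label{onesign}
\end{equation}
By symmetry the same holds when $g\le-H$.

We also need fields which change sign. Call $g$ {\em regular} on a square
if, for every subsquare $B$, there is a polynomial $Q$ of bounded degree
with $g/Q\ge1$ wherever $Q\ne0$ in $B$, and with
$\sup_B|g|\le C\sup_B|Q|$. Polynomials are regular. So is $|x|^p$, with
$Q\propto|x|^q$ for an even $q\ge p$. Regularity is preserved by
products, by factors lying between $c$ and $C$, and by adding a positive
constant to a nonnegative field. Regular fields inherit from polynomials
the growth bound
\begin{equation}
\sup_B|g|\le C(R/r)^C\sup_{B'}|g|
\label{growth}
\end{equation}
for boxes $B'\subset B$ of radii $r$ and $R$. We claim that {\em if $g$
is regular on $B(x,R)$ with strength at least $S$, where $S$ is large and
$R\ge S$, then}
\begin{equation}
I(B(x,R),B(x,R/2))\le\exp(-S^c).
\label{screen}
\end{equation}

To see this, scale $Q$ down so that its maximum modulus is
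$Q_*=cSR^{-15/8}$. Let $d\ge1$ bound its degree. A polynomial of one
variable on $[-R,R]$ has modulus at least $(u/3)^d$ times its maximum
outside $d$ intervals of length $2uR$, for any $u\le1$. This follows by
factorizing and removing the points within $uR$ of a root. Apply it, with
a small constant $u$, along the two coordinate lines through the maximum
point of $|Q|$. We find an interval of radii of length $cR$ within
$[0.6R,0.9R]$ with the following property: each line carrying a side of a
square contour of such a radius contains a point of $B(x,R)$ with
$|Q|\ge cQ_*$.

Put $\gamma=1/(12d)$. Choose about $S^\gamma$ such contours, with spacing
of order $RS^{-\gamma}$. On each, apply the one-variable bound with
$u=S^{-2\gamma}$. Outside at most $4d$ gaps of length $2RS^{-2\gamma}$,
we have $|Q|\ge2H$ with $H=cS^{-1/6}Q_*$. Since $|\nabla Q|\le CQ_*/R$,
the bound $|Q|\ge H$ persists within distance $r=cS^{-1/6}R$ of these
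points. In particular, their positive and negative parts are at least $r$
apart. As $rH^{8/15}\ge cS^{5/18}$, Eq.~(\ref{onesign}) shows that the
next contour outwards has influence $o(1)$ on these parts. Reveal them
first, and then reveal the gaps one at a time. By (\ref{weak}), each gap
adds $O(S^{-c\gamma})$ to the influence. So the influence of each contour
on the next one inwards is at most $1/2$. These factors multiply by the
Markov property, which proves (\ref{screen}).

Let us now consider the dynamics. We couple all evolutions by using the
same Poisson clocks and uniform variables. This coupling is monotone in
the initial state, the boundary condition and the field, even a
time-dependent one. Let $\Delta_x(t)$ be the probability that the
evolutions from all plus and all minus differ at $x$, and let
$\Delta=\sup_x\Delta_x$. The spin at $(x,t)$ depends on the initial state
only through a random {\em cone} of sites, determined by the clocks.
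Counting paths shows that the size of the cone has $L^2$ norm at most
$C(1+t)^2$. A disagreement at time $s+t$ requires a disagreement in the
cone at time $s$. It also requires a disagreement between evolutions
restarted from all plus and all minus at time $s$. The Schwarz inequality
then gives a bound of Holley's type~\cite{Holley},
\begin{equation}
\Delta(s+t)\le C(1+t)^2\Delta(t)^{1/2}\Delta(s).
\label{holley}
\end{equation}

A crude polynomial bound follows from the block argument of~\cite{LS}.
Cover a rectangle by two overlapping blocks, each with two thirds of its
longer side. By (\ref{ratio}), the spins in the two outer thirds have
maximal correlation at most $1-c$. The variance of any function is thus
at most $C$ times the sum of its mean conditional variances in the two
blocks. Iteration shows that a box of radius $r$, with any field and
boundary condition, has relaxation time at most $Cr^C$. Moreover, given
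clocks that have updated every site, the law has density at most
$C^{r^2}$ with respect to equilibrium. Indeed, each update probability is
within a constant factor of its value for an isolated spin.

Let $C_A(t)$ be the equilibrium autocovariance of $m_A$. Suppose that two
systems have fields between $g^-$ and $g^+$ in a box $\Lambda\supset A$.
Let $\pi^\pm$ be the measures in $\Lambda$ with field $g^\pm$ and
boundary $\pm$. Then
\begin{equation}
|C_A(t)-C'_A(t)|\le C\,(\pi^+m_A-\pi^-m_A)^{1/3}\qquad\mbox{for all }t.
\label{local}
\end{equation}
Indeed, the two stationary evolutions lie between the extremal ones in
$\Lambda$. At late times the difference of their centred magnetizations
has $L^1$ norm at most $2(\pi^+m_A-\pi^-m_A)+o(1)$. Its $L^4$ norm is
bounded. Interpolation bounds its $L^2$ norm and gives (\ref{local}).

We now fix a large length $L$ and set
\begin{equation}
\fl \lambda=\ln L,\quad K=\lambda^{0.1},\quad U=\lambda^{0.8},\quad
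D=e^{(\ln\lambda)^2},\quad \rho_0=e^{\sqrt\lambda}.
\end{equation}
Note that $\lambda^C\ll D^c$ and $D^C\ll\exp(\lambda^c)$ for any $c,C$.
Let $C_A^0$ refer to the plane at zero field. Our reference time
$t_*=t_*(L)$ is the least $t\ge1$ such that
\begin{equation}
C^0_{B(0,r)}(t)\le\exp(-\lambda^{0.9})\qquad\mbox{for all }1\le r\le L.
\end{equation}
Suppose a system has strength at most one on a box of radius
$L'\ge L^{1+\epsilon}$. Take $g^\pm=\pm(L')^{-15/8}$. By (a) and
(\ref{cov}), $|\pi^\pm\sigma_x|\le C(L')^{-1/8}$ in the central half of
the box. For central boxes or segments $A$ of radius at most $L$,
Eq.~(\ref{local}) gives
\begin{equation}
|C_A(t)-C^0_A(t)|\le CL^{-\epsilon/24}.
\label{easy0}
\end{equation}
If this system has relaxation time $\tau'$, then
$C_A(t)\le Ce^{-t/\tau'}$. For large $L$ we conclude that
\begin{equation}
t_*(L)\le1+\lambda\tau'.
\label{easy}
\end{equation}
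In particular $t_*\le L^C$, by the crude bound. The rest of the proof
establishes inequalities in the opposite direction.

The first step is to show that magnetizations also decorrelate in a
field. Let $\Lambda$ be a box of radius $R\in[\rho_0,L]$, or a torus of
side $8R$ with $R$ in this range. Call $g$ {\em good} if, on every
$B(y,R)$ with $y\in\Lambda$, it is regular with strength between $K$ and
$D^C$. We claim that {\em for good $g$, and for $\phi$ supported in
$\Lambda$ with $|\phi|\le\kappa R^{-15/8}$,}
\begin{equation}
\|P_{t_1}\bar\Phi\|_{L^2(\pi_g)}\le\kappa\exp(-\lambda^c),\qquad
t_1=t_*\exp(\lambda^{0.9}).
\label{decor}
\end{equation}
By (\ref{growth}), each $y\in\Lambda$ is the centre of a box $B$, of
radius $r\in[RD^{-C},R]$, on which $g$ has strength between $K$ and $CK$.
The boxes $A=B(y,r/2)$ for at most $D^C$ of these centres cover
$\Lambda$. All time-displaced spin covariances are nonnegative, by FKG.
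By the triangle inequality it is therefore enough to prove
$C_A(t_1)\le\exp(-\lambda^c)$ for each such $A$.

Let $\pi=\pi_{g1_B}$ be the measure on the plane with the field removed
outside $B$. Two laws at TV distance $I\le1/2$, with bounded variances,
have means differing by at most $C\sqrt I$. Hence (\ref{screen}) and
(\ref{local}) allow us to replace $\pi_g$ by $\pi$, with an error
$C\exp(-cK^c)$. Put
\[
m=m_A-\pi m_A,\qquad v=P^\pi_{t_1}m,\qquad F=d\pi/d\pi_0,\qquad G=Fm.
\]
Then $\pi_0G=0$. With $P^0$ the zero-field semigroup, the autocovariance
is
\begin{equation}
\pi(mv)=\pi_0(v\,P^0_{t_*}G)+\pi_0\big(G\,(v-P^0_{t_*}v)\big).
\label{split}
\end{equation}
By (\ref{density}), $\|G\|_4$ and $\|v\|_2$ are at most $e^{CK^2}$ under
$\pi_0$.

For the first term, define $\tilde G$ by truncating both $\ln F$ and $m$
to $[-U,U]$. By (\ref{cov}), $|\pi_0m|\le CK$, so the Gaussian tails give
$\|G-\tilde G\|_2\le\exp(-c\lambda^{1.4})$. The two functions
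$e^{2U}m_B\pm\tilde G$ are increasing. Apply FKG to one of them and to
the image of the other under $P^0_{2t_*}$, as in Newman's
inequality~\cite{Newman}. This gives
\[
{\rm Var}_{\pi_0}(P^0_{t_*}\tilde G)\le e^{4U}C^0_B(2t_*)
\le\exp(4U-\lambda^{0.9}).
\]

For the second term, the spectral theorem gives
$\|v-P^0_{t_*}v\|_2^2\le t_*{\cal E}_0(v)$ and
${\cal E}_\pi(v)\le C/t_1$. The two dynamics have comparable flip rates.
Separating the event $|\ln F|>U$, we get
\begin{equation}
{\cal E}_0(v)\le Ce^U{\cal E}_\pi(v)
+Ce^{-c\lambda^{1.4}}\sum_x\|\nabla_xv\|_\infty^2,
\label{forms}
\end{equation}
where $\nabla_x$ is the change under a flip at $x$. The sum is at most
$L^C$ by the cone bound. Both terms of (\ref{split}) are thus at most
$\exp(-\lambda^{0.8})$, and (\ref{decor}) follows.

This estimate lets us anneal~\cite{KGV} between fields. {\em Suppose that
$g+s\phi$ is good for all $0\le s\le1$, with $\phi$ as in (\ref{decor})
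and $\kappa\le D^C$. Then a schedule through these fields, of duration
$D^Ct_1$, takes $\pi_{g+\phi}$ to within TV distance $o(1)$ of $\pi_g$.}
We may assume $\kappa\ge1$. Lower $s$ in $j=\lceil\kappa^2D\rceil$ equal
steps, and wait a time $t_1$ after each. By reversibility, the error of
one step is at most $\|P_{t_1}(F-1)\|_2$, where $F$ is the density
between the two successive equilibria. By (\ref{linear}) and
(\ref{decor}), the errors add up to at most
$\kappa\exp(-\lambda^c)+C\kappa^2/j=o(1)$.

We can now set up an induction on the length scale. Suppose first that
$g$ is regular on $B(y,\rho_0D)$ and has strength at least one on
$B(y,\rho_0)$. Compare with the plus and minus evolutions in the larger
box. The crude bound and (\ref{screen}) give
\begin{equation}
\Delta_y(\Theta_0)\le e^{-\lambda^2},\qquad
\Theta_0=(\rho_0D\lambda)^C=L^{o(1)}.
\label{base}
\end{equation}
For larger scales, take $q\ge2$ even, with $q\ge p$ for the power-law
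trap, and put $k=4q+6$. Given a site $x$ and $\rho\in[\rho_0,L/D^2]$, set
\begin{equation}
R=\rho D^2,\qquad H=\rho^{-15/8}D^k,\qquad
g_1(y)=H(1+|y-x|^q/R^q).
\end{equation}
On a torus we use the periodic distance and require a side of at least
$8R$. Call $(g,x,\rho)$ {\em admissible} if
\begin{itemize}
\item[(i)] $|g|\le g_1$ everywhere;
\item[(ii)] $g$ has strength at least one on $B(x,\rho)$;
\item[(iii)] on $B(x,2R)$ we have $g=aQ$, where $Q$ is a polynomial of
degree at most $q$ with $|Q|\le H/2$, and either $1\le a\le2$ or
$a=(|y-x|/R)^p$.
\end{itemize}
Let $\Theta(\rho)$ be the least time $t\ge\Theta_0$ such that
$\Delta_y(t)\le e^{-\lambda^2}$ for every admissible $(g,x,\rho')$ with
$\rho'\le\rho$ and every $y\in B(x,\rho')$. For $\rho<\rho_0$ this is
$\Theta_0$. We shall prove
\begin{equation}
\Theta(\rho)\le n\,[\Theta(\rho/D)+D^Ct_1],\qquad
n=\lceil2\lambda^2\rceil.
\label{recursion}
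\end{equation}

Fix an admissible triple. The field $g_1$ has a shorter length scale at
every site $y$. Indeed, put $Q'=3g_1(y)/4$ and
$\rho'=(Q')^{-8/15}\le\rho/D^2$. Since $\ln g_1$ has Lipschitz constant
$C/R$, we have $1\le g_1/Q'\le2$ on $B(y,2\rho D)$. Also
$g_1(y')\le2^qg_1(y)(1+|y'-y|^q/R^q)$ for all $y'$. So either
$(g_1,y,\rho')$ is admissible, or $\rho'<\rho_0$ and (\ref{base})
applies. In the field $g_1$, therefore,
$\Delta(\Theta(\rho/D))\le e^{-\lambda^2}$.

Start from all plus and evolve in the field $g_1$ for the time
$\Theta(\rho/D)$. Then keep the field equal to $g_1$ outside
$\Lambda=B(x,R)$, and anneal it inside along two straight segments,
\begin{equation}
\fl g_1\ \longrightarrow\ a(Q+W+H)\ \longrightarrow\ a(Q+W),\qquad
W(y)=H(|y-x|/R)^{k+4}.
\end{equation}
All these fields are at least $g$. They are also good. On the shell
$B(x,2R)\setminus\Lambda$, the functions $g_1$ and $Q+W+sH$ are of order
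$H$, and $a$ is of order one. Hence, throughout $B(x,2R)$, the fields of
the first segment are within bounded positive factors of $H(1-s+sa)$.
Those of the second are within such factors of $a(Q+W+sH)$. Here
$0\le s\le1$. Both families are regular, with maximum of order $H$. By
(\ref{growth}), their strength on $B(y,R)$, for $y\in\Lambda$, is of
order $D^{k+15/4}$.

The annealing lasts at most $L^C$. By the cone bound, replacing its
initial state by a sample of $\pi_{g_1}$ changes the final spins in
$B(x,\rho D)$ with probability at most $L^Ce^{-\lambda^2}$. Their law is
therefore within $o(1)$ of equilibrium in the final field. On
$B(x,2\rho D)$ that field is $g+aW$, and $aW$ has strength at most
$CD^{15/8-4}$ there. It can be removed by (\ref{linear}). By (ii) and
(\ref{screen}), the field outside this box affects the law in
$B(x,\rho D)$ only by $o(1)$.

By monotonicity, the true evolution lies below the annealed one. Thus
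$P_{t_2}f(+)\le\pi_gf+o(1)$, with $t_2=\Theta(\rho/D)+D^Ct_1$, for every
increasing function $f$ of the spins in $B(x,\rho D)$ with values in
$[0,1]$. Admissibility is invariant under $g\to-g$, so likewise
$P_{t_2}f(-)\ge\pi_gf-o(1)$. Let $d(A,t)$ be the supremum of
$P_tf(+)-P_tf(-)$ over such functions of $\sigma_A$. We have shown that
\begin{equation}
d(B(x,\rho D),t_2)\le1/4.
\label{quarter}
\end{equation}

To improve the precision we adapt an argument of Martinelli and
Olivieri~\cite{MO}. For finite sets $A\subset A'$,
\begin{equation}
d(A,t+s)\le2\,d(A',t)\,d(A,s)+I(A',A).
\label{boost}
\end{equation}
Indeed, let $f^+$ be $P_sf$ with the initial spins outside $A'$ set to
plus. It is increasing, and its oscillation is at most $d(A,s)$. Hence
\[
P_{t+s}f(+)\le P_tf^+(+)\le\pi_gf^++d(A',t)\,d(A,s).
\]
Comparison with the evolution in $A'$ with plus boundary gives
$\pi_gf^+\le\pi^+_{A'}f$. Subtracting the corresponding lower bound for
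the minus state proves (\ref{boost}).

For $y\in B(x,\rho)$, take the boxes $A_j=B(y,jw)$, with $0\le j\le n$
and $w=\rho D/(2n)$. They lie in $B(x,\rho D)$. By (ii) and
(\ref{growth}), $g$ has strength at least $D$ on each box of radius $w$
centred in $A_n$. A monotone coupling, a union bound over sites and
(\ref{screen}) give $I(A_{j+1},A_j)\le L^3\exp(-D^c)$. Iterating
(\ref{boost}) with (\ref{quarter}), we find
\[
\Delta_y(nt_2)\le2^{-n}+2L^3\exp(-D^c)\le e^{-\lambda^2}.
\]
This proves (\ref{recursion}). After $O(\lambda/(\ln\lambda)^2)$
iterations we reach the scale $\rho_0$, having lost a factor
$\exp[O(\lambda/\ln\lambda)]$. Therefore
\begin{equation}
\Theta\equiv\Theta(L/D^2)\le L^{o(1)}\,t_*(L).
\label{theta}
\end{equation}

We next apply this to the zero-field torus of side $N=L$. Here an extra
step is needed, because no field screens the correlations. We shall prove
\begin{equation}
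\tau^0_L\le L^{o(1)}\,t_*(L).
\label{torus}
\end{equation}
The spectral gap has an increasing eigenfunction $f$~\cite{Nacu}. To
obtain one, choose an increasing function with nonzero projection on the
eigenspace, and take the rescaled limit of its centred evolution.
Normalize $\|f\|_\infty=1$, so that $f(+)-f(-)\ge1$.

The uniform field $\rho^{-15/8}$, with $\rho=L/(8D^2)$, is admissible at
every site. Evolve in it for the time $\Theta$. Then anneal to the
uniform field $H_0=C_0KL^{-15/8}$, with $C_0$ a large constant. All
intermediate fields are positive and good. By monotonicity and spin
reversal, for some $t\le L^{o(1)}t_*$,
\begin{equation}
e^{-t/\tau^0_L}\le P^0_tf(+)-P^0_tf(-)\le\pi_{H_0}f-\pi_{-H_0}f+o(1).
\label{twoside}
\end{equation}

We join $H_0$ to $-H_0$ without passing through zero field. Use the
fields $H_0[a+b\cos(2\pi y_1/L)]$, with $|a|+|b|=1$ and $b\ge0$. The
bracket is either a multiple of a product of two sines, or, up to sign, a
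positive constant plus a multiple of a squared sine. On a box of radius
$L/8$ each sine is within bounded positive factors of a linear function.
These fields are therefore regular, and they are good if $C_0$ is large.

Along the path, the derivative of $\pi f$ is ${\rm Cov}_\pi(f,\Phi)$,
where $\Phi$ has strength at most $CK$. Write
$f=(f-P^\pi_{t_1}f)+P^\pi_{t_1}f$ and use (\ref{decor}). This gives
\[
|{\rm Cov}_\pi(f,\Phi)|\le CK\sqrt{t_1{\cal E}_\pi(f)}
+CK\exp(-\lambda^c).
\]
Equation~(\ref{forms}), with the two measures interchanged, gives
${\cal E}_\pi(f)\le Ce^U/\tau^0_L+L^Ce^{-c\lambda^{1.4}}$. The right side
of (\ref{twoside}) is thus at most
$L^{o(1)}\sqrt{t_*/\tau_L^0}+o(1)$. This forces (\ref{torus}).

We can now complete the proof of (\ref{main}). For the lower bound, take
$L=N$ and a site with $\xi_x\ge\xi/2$. Equations~(\ref{torus}) and
(\ref{easy}) give $\tau_N^0\le N^{o(1)}\tau$, since $\tau\ge1$. For the
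local version, the definition of $\tau_x$ implies
$C_A(\tau_x)\le C\xi_x^{-7/8}$ for all boxes $A\subset B(x,\xi_x)$ of
radius at least one. Then (\ref{easy0}) gives $t_*(N)\le\tau_x$, and
(\ref{torus}) applies again.

For the upper bound, take $L=\xi^{1+\epsilon/2}$. Sites with
$\xi_y\le\rho_0$ are covered by (\ref{base}). Each other site $y$ lies in
$B(x,\rho)$ for an admissible triple with $\xi_y\le\rho\le D^C\xi_y$.
For a polynomial, take $x=y$ and $\rho=\xi_y$. Conditions (i) and (iii)
follow from $|g(y')|\le C\rho^{-15/8}(1+|y'-y|/\rho)^q$.

For the power-law trap there are two cases. If $y\in B(0,l^\theta D^2)$,
take $x=0$, $\rho=l^\theta D^2$ and $a(y')=(|y'|/R)^p$. Then
$Q=\beta_c\rho^{-15/8}D^{4p+15/4}\le H/2$. Otherwise take $x=y$,
$Q=3g(y)/4$ and $\rho=Q^{-8/15}$. Then $R\le C|y|D^{-16p/15}$, so $g$ is
nearly constant on $B(y,2R)$. Conditions (i) and (ii) are immediate in
both cases.

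Thus $\Delta(\Theta)\le e^{-\lambda^2}$, with $\Theta\le L^C$. By
(\ref{holley}), $\Delta(j\Theta)\le e^{-j}$ for all integers $j\ge1$.
Every local function then relaxes at rate at least $1/\Theta$, and the
spectral theorem gives $\tau\le\Theta$. By (\ref{theta}), and by
(\ref{easy}) applied to the torus of side $N'$, we get
$\tau\le\xi^{o(1)}\tau^0_{N'}$. For the local version take
$L=\xi_x^{1+\epsilon/2}$. All $y\in B(x,\xi_x)$ have $\xi_y\le2\xi_x$, so
a union bound gives $\tau_x\le\Theta$. This proves (\ref{main}), and
(\ref{limits}) follows by letting $\epsilon\to0$.

It remains to derive (\ref{tint}). The spectral representation gives
$\tau_{\rm int}\le\tau_{\rm exp}\le\tau$, so we only need a lower bound
on $\tau_{\rm int}$. The autocovariance of $M$ is decreasing, and
${\rm Var}\,M\le C\xi^{7/4}$ by (\ref{cov}). At time $t$ it is therefore
at most $C\xi^{7/4}\tau_{\rm int}/t$.

Take $L=\lfloor\xi^{1-\epsilon}\rfloor$, with $\epsilon$ small, and
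$t=\xi^{6\epsilon}\tau_{\rm int}$. Let $A$ be a central axial segment of
radius $r\in[\xi^{1-3\epsilon},L]$. Positivity of the covariances gives
$C_A(t)\le C\xi^{-3\epsilon/4}$. By (\ref{easy0}),
$C_A^0(t)\le\xi^{-c\epsilon}$. Translation invariance and the triangle
inequality give $C^0_{B(0,r)}\le C^0_A$. For smaller $r$, apply
(\ref{easy0}) to a torus of side $\lceil\xi^{1-2\epsilon}\rceil$.
Together with (\ref{torus}), these bounds yield
\[
\xi^{(1-\epsilon)z-o(1)}\le t_*(L)\le\xi^{6\epsilon}\tau_{\rm int}
+\xi^{(1-2\epsilon)z+o(1)}.
\]
The last term is negligible. Letting $\epsilon\to0$ proves (\ref{tint}).

In conclusion, the relaxation of the trapped square-lattice gas is that
of the homogeneous critical system at the length $\xi$ fixed by the
potential. This establishes the exponent $\theta z$ proposed
in~\cite{CoV} and gives the laws for other traps and fillings. The
results for $\tau$, $\tau_{\rm int}$ and $\tau_{\rm exp}$ also hold for
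continuous-time Metropolis dynamics, whose Dirichlet form is within a
factor of two of the heat-bath one. Our estimates leave subpolynomial
factors undetermined, and they do not show that $z_-=z_+$. They do not
treat the discrete checkerboard sweeps or the finite-time estimator used
in the simulations of~\cite{CoV}.

\end{document}
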